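\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\let\eps=\varepsilon
\let\theta=\vartheta
\let\rho=\varrho
\let\phi=\varphi
\let\setminus=\smallsetminus
\let\emptyset=\varnothing
\def\cF{{\mathcal F}}
\def\ZZ{{\mathbb Z}}

\begin{document}
\title[Homomorphic images of dense $K_r$-free graphs]{On the size of homomorphic images of dense graphs with fixed clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberkampf and Schacht showed that $K_r$-free graphs on $n$ vertices with minimum degree at least $(\frac{2r-5}{2r-3}+\eps)n$ have $K_r$-free homomorphic images whose size is doubly exponential in a power of $1/\eps$. Liu, Shangguan, Skokan, and Xu obtained the bound $2^{O(\eps^{-1}\log\eps^{-1})}$ from the more general assumption that every non-adjacent pair has $\eps n^{r-2}$ copies of $K_{r-2}$ in its common neighbourhood.

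Under the latter assumption we determine the optimal size of the image up to a factor depending only on $r$, for every minimum degree $\alpha n$ with $\frac{3r-8}{3r-5}\le\alpha\le\frac{2r-5}{2r-3}$. It is
\[
\frac{2^\sigma}{(1+\sigma)\eps}\,,\qquad\text{where}\qquad
\sigma=\frac{(1-\alpha)^{r-3}\big((2r-5)-(2r-3)\alpha\big)}{\eps}\,.
\]
In particular, the size is linear in $1/\eps$ at the homomorphism threshold and within distance $O(\eps)$ below it, and further down we obtain the exact rate of exponential growth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
All graphs are finite and simple. For a graph $G=(V,E)$ on $n$ vertices we write $\delta(G)$ for the minimum degree, $N(v)$ for the neighbourhood of a vertex $v$, and
\[
D(v)=V\setminus N(v)
\]
for its set of \emph{non-neighbours}, which includes $v$. For $U\subseteq V$ the set $N(U)=\bigcap_{u\in U}N(u)$ is the \emph{common} neighbourhood, with $N(\emptyset)=V$. A \emph{$j$-clique} is a set of $j$ mutually adjacent vertices. Two vertices are \emph{twins} if their neighbourhoods coincide.

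A graph $G$ is \emph{homomorphic} to $H$ if some map $V(G)\to V(H)$ sends edges to edges. A \emph{blow-up} of $H$ arises when the vertices of $H$ are replaced by non-empty independent sets and its edges by complete bipartite graphs. A $K_r$-free graph is \emph{maximal} if no edge can be added to it without creating a $K_r$. Logarithms are to base~$2$, and the constants hidden in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ depend on $r$ only.

\subsection{Homomorphism thresholds of cliques}
The \emph{homomorphism threshold} $\delta_{\hom}(K_r)$ is the infimum of those $\alpha$ for which all $K_r$-free graphs with $\delta(G)\ge\alpha n$ are homomorphic to $K_r$-free graphs of bounded order. Answering a question of Thomassen~\cite{T}, \L uczak~\cite{L} proved $\delta_{\hom}(K_3)=1/3$, and Goddard and Lyle~\cite{GL} deduced
\begin{equation}\label{eq:hom}
\delta_{\hom}(K_r)=\frac{2r-5}{2r-3}\qquad\text{for all } r\ge3\,.
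\end{equation}
These proofs rest on the regularity lemma. Oberkampf and Schacht~\cite{OS} found a probabilistic proof of~\eqref{eq:hom}, which for $\delta(G)\ge(\frac{2r-5}{2r-3}+\eps)n$ gives an image of size doubly exponential in a power of $1/\eps$. The classification of the maximal triangle-free graphs with $\delta(G)>n/3$ by Brandt and Thomass\'e~\cite{BT} (see also \L uczak, Polcyn, and Reiher~\cite{LPR}) gives the optimal order $1/\eps$ for $r=3$, and the reductions of Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Ni} carry it over to larger~$r$. This classification applies only strictly above the threshold. For related thresholds we refer to the survey of Huang and Liu~\cite{HL}.

\subsection{Ultra maximal graphs}
Following Liu, Shangguan, Skokan, and Xu~\cite{LSSX}, we call a $K_r$-free graph on $n$ vertices \emph{$\eps$-ultra maximal} if the common neighbourhood of any two distinct non-adjacent vertices contains at least $\eps n^{r-2}$ copies of $K_{r-2}$. Above the threshold this is no restriction, as maximal $K_r$-free graphs with $\delta(G)\ge(\frac{2r-5}{2r-3}+\eps)n$ are $\Omega(\eps)$-ultra maximal. At and below the threshold some assumption of this kind is needed for a bounded image to exist.

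Let $L(r,\alpha,\eps)$ be the least integer $L$ such that every $\eps$-ultra maximal $K_r$-free graph with $\delta(G)\ge\alpha n$ is homomorphic to a $K_r$-free graph on at most $L$ vertices. Equivalently, every such graph is a blow-up of a graph on at most $L$ vertices (see Proposition~\ref{prop:twins}). It was shown in~\cite{LSSX} that
\[
2^{\Omega(1/\eps)}\le L(r,0,\eps)\le 2^{O(\eps^{-1}\log\eps^{-1})}\,.
\]
Thus the dependence on $1/\eps$ is linear above the threshold and at least exponential without a degree condition. Our main result describes the transition. It determines the function $L$ itself, and not merely its logarithm, up to a constant factor.

\begin{thm}\label{thm:main}
For every $r\ge3$ there are $c$, $C$, $\eps_0>0$ such that for all
\[
\frac{3r-8}{3r-5}\le\alpha\le\frac{2r-5}{2r-3}\qquad\text{and}\qquad 0<\eps\le\eps_0
\]
we have
\[
c\,\frac{2^\sigma}{(1+\sigma)\eps}\le L(r,\alpha,\eps)\le C\,\frac{2^\sigma}{(1+\sigma)\eps}\,,
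\]
where $\sigma=(1-\alpha)^{r-3}\big((2r-5)-(2r-3)\alpha\big)/\eps$. The upper bound holds for all $\eps>0$.
\end{thm}

For triangles this reads
\[
L(3,\alpha,\eps)=\Theta\bigg(\frac{2^{(1-3\alpha)/\eps}}{1-3\alpha+\eps}\bigg)\qquad\text{for }\ \frac14\le\alpha\le\frac13\,.
\]
In general, if $\gamma=\frac{2r-5}{2r-3}-\alpha$ denotes the distance to the threshold, then $L$ is linear in $1/\eps$ precisely when $\gamma=O(\eps)$, and polynomial precisely when $\gamma=O(\eps\log\eps^{-1})$. The case $\sigma=0$ already contains~\eqref{eq:hom}. The lower bound shows $\delta_{\hom}(K_r)\ge\frac{2r-5}{2r-3}$, and the upper bound recovers the linear estimate mentioned above without the classification from~\cite{BT}.

\begin{cor}\label{cor:linear}
Every $K_r$-free graph on $n$ vertices with $\delta(G)\ge(\frac{2r-5}{2r-3}+\eps)n$ is homomorphic to a $K_r$-free graph on $O(1/\eps)$ vertices.
\end{cor}

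We have not been able to determine the constant in the exponent for smaller minimum degree, even for triangles.

\begin{quest}\label{q:1}
How does $\eps\log L(r,\alpha,\eps)$ behave as $\eps\to0$ for fixed $\alpha<\frac{3r-8}{3r-5}$?
\end{quest}

\section{Simple observations}

We first reduce the problem to counting neighbourhoods.

\begin{prop}\label{prop:twins}
If $G$ is maximal $K_r$-free, then the least order of a $K_r$-free graph to which $G$ is homomorphic equals the number of twin classes of $G$.
\end{prop}

\begin{proof}
The graph $G$ is a blow-up of the subgraph induced by one vertex from each twin class. Conversely, suppose that a homomorphism $\phi$ identifies $x$ and $y$, and that $b\in N(y)\setminus N(x)$. Then $b\ne x$, so there is an $(r-2)$-clique $K\subseteq N(x)\cap N(b)$, and $\phi$ maps $K\cup\{x,b\}$ onto an $r$-clique.
\end{proof}

Let $\cF$ be a non-empty family of subsets of a finite set, and let $U$ be its union. Two elements of $U$ are in \emph{conflict} if no member of $\cF$ contains both. For a real $k>0$ we call $\cF$ \emph{$k$-rigid} if for every $I\in\cF$ every element of $U\setminus I$ is in conflict with at least $k$ elements of $I$. This property passes to subfamilies. The next proof adapts the recursion used by Nagy~\cite{Na} for counting $k$-dominating independent sets.

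\begin{prop}\label{prop:rigid}
If $\cF$ is $k$-rigid and $|U\setminus I|\le z$ for all $I\in\cF$, then $|\cF|\le2^{z/k}$.
\end{prop}

\begin{proof}
We use induction on $|\cF|$ and may assume $|\cF|\ge2$. Let $P$ consist of the elements that lie in some but not all members. Conflicts occur only within $P$. Choose $b\in P$ with the least number $d$ of conflicts, and note that $d\ge k$. For $a\in P$ the members containing $a$ form a proper subfamily, whose union misses at least $d$ elements of $U$. Hence there are at most $2^{(z-d)/k}$ of them. Every member contains $b$ or at least $k$ of the $d$ elements in conflict with $b$. Since $1+x\le2^x$ for $x\ge1$, we get $|\cF|\le(1+d/k)2^{(z-d)/k}\le2^{z/k}$.
\end{proof}

From now on $r$, $\alpha$, $\eps$, and $\sigma$ are as in Theorem~\ref{thm:main}, and for given $n$ we set
\begin{equation}\label{eq:par}
\Delta=(1-\alpha)n\,,\quad m=n-(r-2)\Delta\,,\quad s=\Delta-2m\,,\quad k=\frac{\eps n^{r-2}}{\Delta^{r-3}}\,,\quad \eta=s+k\,.
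\end{equation}
The range of $\alpha$ corresponds to $0\le s\le m$. In particular $m=\Theta(n)$ and $n\le r\Delta$. Moreover, $\sigma=s/k$, and the theorem asserts that $L(r,\alpha,\eps)=\Theta(2^\sigma n/\eta)$.

Until the upper bound is proved, $G=(V,E)$ is an $\eps$-ultra maximal $K_r$-free graph on $n$ vertices with $|D(v)|\le\Delta$ for all $v$, and $X_0$ contains one vertex from each twin class. We may assume that $G$ is not complete. For non-adjacent vertices $x$ and $b$, where $x=b$ is allowed, a \emph{witness} of $(x,b)$ is an $(r-2)$-clique in $N(x)\cap N(b)$.

Every such pair has at least $k\Delta^{r-3}$ witnesses. This needs an argument only if $x=b$ is adjacent to all other vertices. In that case take distinct non-adjacent $u$ and $v$. Each of their witnesses contains $x$, and exchanging $x$ for $u$ turns it into a witness of $(x,x)$.

The claimed upper bound decreases in $\eps$, so we may assume that \emph{some pair has exactly $k\Delta^{r-3}$ witnesses}. Passing to a balanced blow-up preserves all these properties and the number of twin classes. Hence we may assume that $n$ is so large that
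\[
\tau=\Big\lfloor\frac{k}{100(1+\sigma)}\Big\rfloor\ge\frac{k}{200(1+\sigma)}\,.
\]

\begin{prop}\label{prop:basic}
The following statements hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item For every $(r-2)$-clique $K$ the set $N(K)$ is independent and has at least $m$ elements. If $K\subseteq N(x)$, then $N(K)\subseteq D(x)$.
\item Every edge $uv$ satisfies $|D(u)\cap D(v)|\le m+s$ and lies in at most $\Delta^{r-3}$ cliques of size $r-1$.
\item For $z>0$, any set of at least $(r-3)\Delta+z$ vertices contains at least $z\Delta^{r-3}/(r-2)$ cliques of size $r-2$.
\item If $x$ and $y$ are not twins, then $|D(x)\cup D(y)|\ge2m$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is immediate, and it shows that every clique lies in an $(r-1)$-clique. The non-neighbourhoods of the vertices of an $(r-1)$-clique cover $V$. This gives $|D(u)\cap D(v)|\le(r-1)\Delta-n=m+s$. It also shows that an $(r-1-i)$-clique has at most $i\Delta$ common neighbours. So an edge has at most $(r-3)!\,\Delta^{r-3}$ ordered extensions to an $(r-1)$-clique, and (b) follows. For (c) choose the vertices one by one, with at least $(r-2-i)\Delta+z$ options for the $i$th vertex. For (d) let, say, $b\in N(y)\setminus N(x)$. Take a witness $K$ of $(x,b)$ and an $(r-2)$-clique $K'\subseteq N(y)$ containing $b$. Then $N(K)\subseteq D(x)$ and $N(K')\subseteq D(y)$ are disjoint.
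\end{proof}

We shall often use (b) in the following form: if $x$ has at most $z$ neighbours in a set $B$, then at most $z\Delta^{r-3}$ of the $(r-2)$-cliques in $N(x)$ meet $B$.

Next we count vertices that have almost no neighbours in a given set $B\subseteq V$. An $(r-2)$-clique $K$ disjoint from $B$ is \emph{$(B,\theta)$-light} if $|N(K)\setminus B|\le\theta$, and \emph{$(B,\theta)$-heavy} otherwise. Cliques meeting $B$ are neither light nor heavy. For $\emptyset\ne X\subseteq X_0$ the pair $(X,B)$ is \emph{$\theta$-tame} if for every $x\in X$
\begin{itemize}
\item $|N(x)\cap B|\le7\tau$, and
\item all but at most $8\tau\Delta^{r-3}$ of the $(r-2)$-cliques in $N(x)$ are $(B,\theta)$-light.
\end{itemize}
We set
\[
U(X,B)=\bigcup_{x\in X}N(x)\setminus B\qquad\text{and}\qquad\rho(X,B)=\frac{|U(X,B)|-n+\Delta}{k}\le\frac{\Delta-|B|}{k}\,,
\]
and call the vertices of $U(X,B)\setminus N(X)$ \emph{active}.

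\begin{prop}\label{prop:count}
Let $\emptyset\ne X\subseteq X_0$, let every $x\in X$ have at most $7\tau$ neighbours in $B$, and put $\rho=\rho(X,B)$ and $C_0=2r^{r-3}$.
\begin{enumerate}[label=\upshape(\alph*)]
\item We have $|X|\le2^{C_0(\rho+1)}$.
\item Suppose that $(X,B)$ is $\theta$-tame and $|B|<3m-3\theta$. If $x\in X$ and $b\notin N(x)$ is active, then every light witness of $(x,b)$ consists of one active vertex and $r-3$ vertices of $N(X)$. The sets $N(x)\setminus B$ with $x\in X$ are distinct and form a $(k-8\tau)$-rigid family. If, in addition, $\rho\le2(1+\sigma)$, then $|X|\le2^{\rho+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $U=U(X,B)$. For every $x\in X$ we have
\begin{equation}\label{eq:excess}
|U\setminus N(x)|\le\rho k+7\tau\,.
\end{equation}
Let $I_x$ be the set of $(r-2)$-cliques in $N(x)\setminus B$. If $b\notin N(x)$, then at least $k\Delta^{r-3}/2$ witnesses of $(x,b)$ belong to $I_x$, and no vertex is adjacent to $b$ and to all of such a witness. Therefore the sets $I_x$ are distinct and form a $(k\Delta^{r-3}/2)$-rigid family. By~\eqref{eq:excess} each of them misses at most $(\rho+1)kn^{r-3}$ elements of their union, and Proposition~\ref{prop:rigid} yields~(a). It also follows that the sets $N(x)\setminus B$ are distinct.

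We turn to (b). An active vertex $b$ is non-adjacent to some $x\in X$, and a light witness of $(x,b)$ shows that $|D(b)\cap B|\ge m-\theta$. On the other hand, the non-neighbourhoods of the vertices of a light clique $K$ cover all but at most $\theta$ vertices of $V\setminus B$, whence
\[
\sum_{v\in K}|D(v)\cap B|\le(r-2)\Delta-(n-|B|-\theta)=|B|-m+\theta<2(m-\theta)\,.
\]
So a light clique has at most one active vertex. A light witness $K$ of $(x,b)$ is not contained in $N(X)$, since $b$ has a neighbour in $X$. Hence it has exactly one active vertex~$a$. As $K\setminus\{a\}\subseteq N(X)$, no member of $X$ is adjacent to both $a$ and $b$. There are at least $(k-8\tau)\Delta^{r-3}$ light witnesses, and each $a$ lies in at most $\Delta^{r-3}$ of them. This proves the rigidity. Finally, for $\rho\le2(1+\sigma)$ the choice of $\tau$ gives $(\rho k+7\tau)/(k-8\tau)\le\rho+1$, and we apply Proposition~\ref{prop:rigid} again.
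\end{proof}

\section{Common non-neighbours}

We say that $X$ \emph{avoids} $B$ if every $x\in X$ has at most $6\tau$ neighbours in $B$. In this section we find avoided sets of size roughly $2m$, and we lose the factor $n/k$ only once in doing so.

\begin{prop}\label{prop:avoid}
Every non-empty $X\subseteq X_0$ has a subset $X'$ with
\[
|X'|=\Omega\Big(\frac{k\,|X|}{(1+\sigma)^4\,n}\Big)
\]
such that $|X'|=1$ or $X'$ avoids a set of at least $2m-O(\eta)$ vertices.
\end{prop}

For $\eta=\Omega(n)$ the empty set will do. So throughout this section we assume that $\eta/n$ is smaller than a suitable constant depending on $r$. We begin with triangle-free graphs.

\begin{prop}\label{prop:triangle}
Let $G'$ be a triangle-free graph on at most $3m+O(\eta)$ vertices with $\delta(G')\ge m$. Suppose that all non-adjacent pairs have at least $k$ common neighbours and that one such pair has only $O(\eta)$. Then the conclusion of Proposition~\ref{prop:avoid} holds in $G'$ for every non-empty set $X$ of vertices with distinct neighbourhoods.
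\end{prop}

\begin{proof}
All neighbourhoods are taken in $G'$. Let $u$, $v$ be non-adjacent with $O(\eta)$ common neighbours, and let $w$ be one of these. Inside $N(u)$, $N(v)\setminus N(u)$, and $N(w)$ we choose disjoint independent sets $V_1$, $V_2$, $V_3$ of a common size $\mu$ with $m-O(\eta)\le\mu\le m$. Their indices are read modulo~$3$. Let $V_*$ be the set of the remaining vertices, and fix an integer $h=O(\eta)$ with $h\ge\max\{\eta,|V_*|\}$. We have $6\tau\le h$ and may assume $\mu>200h$.

For $a\in V_i$ put $d^\pm(a)=|N(a)\cap V_{i\pm1}|$, so that $d^+(a)+d^-(a)\ge\mu-h$. If $a\in V_i$ and $b\in V_{i+1}$ are adjacent, then $d^-(a)+d^+(b)\le\mu$, and consequently
\begin{equation}\label{eq:edge}
d^+(b)\le d^+(a)+h\qquad\text{and}\qquad d^+(a)+d^-(b)\ge\mu-2h\,.
\end{equation}
(Comparing forward and backward degrees is a classical device for tripartite graphs, cf.~\cite{BES}.)

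For a vertex $x$ write $I_i=N(x)\cap V_i$. Every $a\in N(x)$ satisfies $|N(a)\cap V_i|+|I_i|\le\mu$, and we say that $a$ \emph{covers} $V_i$ for $x$ if this sum is at least $\mu-20h$. We call $x$ \emph{sharp} if for some $i$ at least $\tau$ vertices of $I_i$ cover $V_{i+1}$ and at least $\tau$ vertices of $I_{i+1}$ cover $V_i$.

\smallskip
\noindent\emph{Step 1. There are $O(n/h)$ independent sets such that every vertex $x$ which is not sharp satisfies $|N(x)\setminus(S\cup V_*)|\le6\tau$ for one of these sets $S$.}

Suppose first that some $I_i$, say $I_3$, has at most $2\tau$ elements. Then $|I_1|+|I_2|\ge\mu-2h$. By symmetry we may assume that fewer than $\tau$ vertices of $I_1$ cover $V_2$. All other $a\in I_1$ satisfy $d^+(a)<|I_1|-18h$, and all $b\in I_2$ satisfy $d^-(b)\le\mu-|I_1|$. So for $j=\lfloor|I_1|/h\rfloor$ we can take
\[
S=\{a\in V_1\colon d^+(a)<(j-2)h\}\cup\{b\in V_2\colon d^-(b)\le\mu-jh\}\,,
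\]
which is independent by~\eqref{eq:edge}. This accounts for $O(n/h)$ sets.

Now let $|I_i|>2\tau$ for all $i$. Order $I_i$ by $d^+$, let $I_i^+$ and $I_i^-$ consist of the $\tau$ highest and the $\tau$ lowest vertices, and let $J_i=J_i(x)$ be the rest. Put $J(x)=J_1\cup J_2\cup J_3$, so that $|J(x)|\ge\mu-2h$.

If $a\in I_i$ and $b\in I_{i+1}$ satisfy $d^+(a)>d^+(b)+2h$, then by~\eqref{eq:edge} they have no common neighbour in $V_{i+2}$, and hence at most $h$ in total. In this case $N(x)\cup N(a)\cup N(b)$ misses at most $2h$ vertices, so $a$ covers $V_{i+1}$ and $b$ covers $V_i$. If the inequality held for a pair in $J_i\times J_{i+1}$, it would hold throughout $I_i^+\times I_{i+1}^-$, and $x$ would be sharp. Going around the three classes, we conclude that the values of $d^+$ on $J(x)$ differ by at most $6h$. Therefore $J(x)$ lies in one of the $O(n/h)$ sets
\[
Y_j=\{a\notin V_*\colon jh\le d^+(a)\le(j+7)h\}\,.
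\]
Moreover, $d^+(a)+d^-(b)\ge\mu-7h$ for all $a\in I_1^+$ and $b\in I_2^-$. If $|I_3|\le12h$, then $|I_1|+|I_2|\ge\mu-13h$, so all these $a$ cover $V_2$ and all these $b$ cover $V_1$, which is impossible. By symmetry we obtain $|J_i|>8h$ for all $i$.

Fix $j$ and consider the vertices $x$ of the present kind with $J(x)\subseteq Y_j$. For an edge $ab$ in $Y_j$ with $a\in V_i$ and $b\in V_{i+1}$, the number of vertices of $V_{i+2}$ adjacent to neither end is
\begin{equation}\label{eq:tight}
\mu-d^-(a)-d^+(b)\le h+d^+(a)-d^+(b)\le8h\,.
\end{equation}
Hence the set $S(x)$ of those vertices of $Y_j$ that have no neighbour in $J(x)$ is independent.

Call $x$ and $y$ \emph{linked} if there is an edge $ab$ between $J(x)$ and $J(y)$, say with $a\in J_1(x)$ and $b\in J_2(y)$. Then~\eqref{eq:tight} shows that $|J_3(x)\cap J_3(y)|\le8h$, that $b$ has a neighbour in $J_3(x)$, and that $a$ has a neighbour in $J_3(y)$. Applying~\eqref{eq:tight} to these two further edges, we get $|J(x)\cap J(y)|\le24h$. Since $4(\mu-2h)-6\cdot24h>3\mu$, a maximal collection of mutually linked vertices has at most three members. Every $y$ under consideration satisfies $J(y)\subseteq S(x)$ for one of these members $x$. This completes Step~1.

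\smallskip
\noindent\emph{Step 2. There are $X_1\subseteq X$ with $|X_1|=\Omega\big((1+\sigma)^{-3}|X|k/n\big)$, an independent set $S$, and a set $R$ such that all $x\in X_1$ satisfy}
\[
|N(x)\setminus(S\cup R)|\le6\tau\qquad\text{\emph{and}}\qquad|R\setminus N(x)|\le41h\,.
\]

If at least half of the vertices in $X$ are not sharp, this follows from Step~1 with $R=V_*$. Otherwise we may assume that at least a sixth of them are sharp with $i=1$. Some $a\in V_1$ covers $V_2$ for a proportion of at least $\tau/n$ of these, and we keep only them. Order $V_2\setminus N(a)$ by decreasing $d^-$. For each remaining $x$ the set $I_2$ consists of all but at most $20h$ vertices of this list, and its first $\tau$ elements cover $V_1$. So some $b$ among the first $21h$ vertices of the list covers $V_1$ for a proportion of at least $\tau/(21h)$ of the remaining vertices. These form $X_1$, and we take $S=V_3$ and $R=V_*\cup(V_1\setminus N(b))\cup(V_2\setminus N(a))$.

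\smallskip
\noindent\emph{Step 3. Conclusion.}
Delete from $S$ the vertices without a neighbour in $X_1$. Then $X_1$ still avoids the complement $B$ of $S\cup R$. Every $b\in S$ is adjacent to some $y\in X_1$, so $N(b)\cap R\subseteq R\setminus N(y)$ and $|N(b)\cap B|\ge m-41h$. Let $A$ be the set of vertices in $R$ with a neighbour in $S$. As adjacent vertices have disjoint neighbourhoods, we get $|B\cup N(a)|\ge2m-41h$ for all $a\in A$.

If $x\in X_1$ has a non-neighbour in $S$, then it has at least $k-6\tau$ neighbours and at most $41h$ non-neighbours in $A$. If this applies to at least half of $X_1$, then for some $a\in A$ the set $X'=X_1\cap N(a)$ has size $\Omega(|X_1|/(1+\sigma))$, and it avoids $B\cup N(a)$.

Otherwise let $X'=X_1\cap N(S)$. If $X'$ has two elements $x$ and $y$, then $|D(x)\cup D(y)|\ge2m$ by the argument for Proposition~\ref{prop:basic}(d). At most $82h$ of these vertices lie outside $B$, so $|B|\ge2m-82h$.
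\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
For $r=3$ we apply Proposition~\ref{prop:triangle} to $G$. Let $r\ge4$, and write $A\approx A'$ if the symmetric difference of $A$ and $A'$ has size $O(\eta)$.

We first find $r-3$ disjoint independent sets of size $\Delta-O(\eta)$. Let $(u,v)$ have exactly $k\Delta^{r-3}$ witnesses, and set $Z=N(u)\cap N(v)$ and $T=D(u)\cap D(v)$. Proposition~\ref{prop:basic}(c) gives
\[
(r-3)\Delta+(r-2)k\ge|Z|\ge n-2\Delta+|T|=(r-3)\Delta+|T|-m-s\,.
\]
Every witness $K$ satisfies $N(K)\subseteq T$. Hence $|Z|\ge(r-3)\Delta-s$ and $|T|\le m+O(\eta)$. It follows that $N(K)\approx T$, and that the sets $D(w)$ with $w\in K$, whose union is $V\setminus N(K)$, have pairwise intersections of size $O(\eta)$.

Fix a witness $K=\{w_1,\dots,w_{r-2}\}$ and let $Z_i=Z\cap N(K\setminus\{w_i\})$. These sets are independent and disjoint, they cover all but $O(\eta)$ vertices of $Z$, and $w_i\in Z_i\subseteq D(w_i)$. Replacing $w_i$ by any $w\in Z_i$ gives another witness. So $D(w)\approx D(w_i)$, and $w$ has only $O(\eta)$ non-neighbours in the other sets $Z_j$. Let $Z_{r-2}$ be the smallest of the sets. All others have at least $\Delta/2-O(\eta)$ elements, and a greedy count of witnesses gives $k\Delta^{r-3}\ge|Z_{r-2}|(\Delta/3)^{r-3}$. Thus
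\[
|Z_{r-2}|=O(k)\qquad\text{and}\qquad|Z_i|\ge\Delta-O(\eta)\quad\text{for }i\le r-3\,.
\]

Any independent set $Z'$ of size $\Delta-O(\eta)$ satisfies $D(z)\approx Z'$ for all $z\in Z'$. By Proposition~\ref{prop:basic}(a) and (b) this has two consequences.
\begin{enumerate}[label=(\roman*)]
\item A vertex with a neighbour in $Z'$ has at least $m-O(\eta)$ neighbours in $Z'$.
\item If $x$ has a non-neighbour $z\in Z'$, then every witness $K'$ of $(x,z)$ satisfies $|N(K')\cap Z'|\ge m-O(\eta)$. In particular, $|D(x)\cap Z'|\ge m-O(\eta)$.
\end{enumerate}

\smallskip
\noindent\emph{Case 1. Every vertex with neighbours in all of $Z_1,\dots,Z_{r-3}$ belongs to $V'=N(Z_1\cup\dots\cup Z_{r-3})$.}

Then $V\setminus V'$ is the union of the sets $Z_i^+=\{z\colon Z_i\subseteq D(z)\}$ with $i\le r-3$. They are independent by Proposition~\ref{prop:basic}(b), so $|Z_i^+|\le\Delta$. For $x\in V'$ and $z\in Z_i^+$ we have $|D(x)\cap D(z)|=O(\eta)<m$. Such a pair has no witness and must be adjacent. Hence vertices of $V'$ which are twins in $G'=G[V']$ are twins in $G$.

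The graph $G'$ lies in $N(\{w_1,\dots,w_{r-3}\})$ and is therefore triangle-free. It has at most $3m+O(\eta)$ vertices and minimum degree at least $n-(r-2)\Delta=m$. Every witness of a pair in $V'$ meets $V'$, so by Proposition~\ref{prop:basic}(b) the pair has at least $k$ common neighbours in $G'$. Finally, $u,v\in V'$, and their common neighbours in $G'$ lie in $Z_{r-2}$. If at least half of $X$ lies in $V'$, we apply Proposition~\ref{prop:triangle}. Otherwise some $Z_i^+$ contains $\Omega(|X|)$ vertices of $X$, and these avoid~$Z_i$.

\smallskip
\noindent\emph{Case 2. Some vertex $x$ has neighbours in all of $Z_1,\dots,Z_{r-3}$ and a non-neighbour in one of them.}

By (i) there is an $(r-3)$-clique $Q\subseteq N(x)$ with one vertex in each of these sets. At least $\Delta+m$ vertices lie outside their union, and by (ii) at least $2m-O(\eta)$ of them belong to $N(Q\cup\{x\})$. They form a further independent set of size $\Delta-O(\eta)$, which we now call $Z_{r-2}$. The complement $T'$ of $Z_1\cup\dots\cup Z_{r-2}$ has at most $m+O(\eta)$ vertices.

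By Proposition~\ref{prop:basic}(d), at most one $y\in X$ satisfies $D(y)\subseteq T'$. The vertices without neighbours in $Z_i$ avoid $Z_i$. So we may assume that $\Omega(|X|)$ vertices $y\in X$ have neighbours in all $r-2$ sets and a non-neighbour in one of them. For such $y$, statement (ii) provides $k\Delta^{r-3}$ cliques $K'\subseteq N(y)$ of size $r-2$ with $|N(K')\setminus T'|\ge m-O(\eta)$. Statement (i) provides $\Omega(n^{r-2})$ cliques $K''\subseteq N(y)$ with one vertex in each $Z_i$, and these satisfy $N(K'')\subseteq T'$. By averaging, one pair $(K',K'')$ serves $\Omega(|X|k/n)$ vertices $y$. They avoid $N(K')\cup N(K'')$.
\end{proof}

\section{Proof of the main result}

For bounded $\sigma$ the upper bound follows at once from Propositions~\ref{prop:avoid} and~\ref{prop:count}(a). For large $\sigma$ we proceed in two steps. First we split $X_0$, apart from a small remainder, into groups for which Proposition~\ref{prop:count}(b) is nearly tight. This forces a large matching of vertices with small degree outside the avoided set. Then we show that only $O(n/s)$ essentially different matchings of this kind fit into a triangle-free graph, and that all groups belonging to one matching together have $O(2^\sigma)$ elements.

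In the next two propositions $\sigma$ is sufficiently large in terms of $r$, and we set
\[
\ell=(\log\sigma)^3\qquad\text{and}\qquad\beta=\frac1{20C_0}\,.
\]
Note that $\ell^2k/s$, and hence $\ell^2k/m$, tends to $0$ as $\sigma\to\infty$.

For an $(r-3)$-clique $Q$ the graph $G_Q=G[N(Q)]$ is triangle-free and has minimum degree at least~$m$. (For $r=3$ we have $Q=\emptyset$ and $G_Q=G$.) Let $c_1>0$ be a sufficiently small constant depending only on $r$. A set $W\subseteq N(Q)$ is \emph{thin} in $G_Q$ if
\begin{itemize}
\item $|N(Q)\setminus W|\le2m+3\ell k$,
\item $G[W]$ has maximum degree at most $3\ell k$, and
\item $G[W]$ contains a matching with at least $c_1s$ edges, all of whose vertices have degree at most $30k$ in $G[W]$.
\end{itemize}
A \emph{cell} is a $\beta m$-tame pair $(Y,B)$ with $|B|\le2m+3\ell k$ such that $N(Q)\setminus B$ is thin in $G_Q$ for at least $c_1n^{r-3}$ cliques $Q$ of size $r-3$.

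\begin{prop}\label{prop:cell}
For every $X\subseteq X_0$ with $|X|\ge2^\sigma n/s$ there is a cell $(Y',B')$ with $Y'\subseteq X$.
\end{prop}

The proof begins with a selection procedure in the spirit of Kleitman and Winston~\cite{KW}. It then passes to a well-spread subfamily, a device familiar from work on sunflowers~\cite{ALWZ}.

\begin{proof}
By Proposition~\ref{prop:avoid} we may replace $X$ by a subset of size $\Omega(\sigma^{-5}2^\sigma)$ which avoids a set $B$ with $|B|\ge2m-O(s)$. Thus $|D(x)\setminus B|=O(s)$ for all $x\in X$.

\smallskip
\noindent\emph{Step 1. Removing heavy cliques.}
Put $\theta=(2m-|B|)/3$ if $|B|<2m-k$, and $\theta=\beta m$ otherwise. Suppose that for at least half of the $x\in X$ the set $N(x)$ contains at least $\tau\Delta^{r-3}$ cliques that are $(B,\theta)$-heavy. Only $O(sn^{r-3})$ heavy cliques fail to lie in a given $N(x)$. So some heavy clique $K$ satisfies $|X\cap N(K)|=\Omega(\sigma^{-2}|X|)$. We replace $X$ by $X\cap N(K)$ and $B$ by $B\cup N(K)$, update $\theta$, and repeat. The new $X$ still avoids the new~$B$.

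Each round either multiplies $2m-|B|$ by at most $2/3$ or adds at least $\beta m$ vertices to $B$, and we always have $|B|\le\Delta+6\tau$. So the process stops after $O(\log\sigma)$ rounds. We then keep only those $x$ with fewer than $\tau\Delta^{r-3}$ heavy cliques in $N(x)$. The resulting pair $(X,B)$ is $\theta$-tame, and $|X|\ge2^{\sigma-\ell}$.

Take $x,y\in X$ and $b\in N(y)\setminus N(x)$. A light witness $K$ of $(x,b)$ contains a vertex $a\notin N(y)$. If $K'$ is a light witness of $(y,a)$, then $N(K)$ and $N(K')$ are disjoint, whence $|B|\ge2m-2\theta$. This rules out the first choice of $\theta$. Hence
\[
|B|\ge2m-k\,,\qquad\theta=\beta m\,,\qquad\text{and}\qquad\rho(X,B)\le\sigma+1\,.
\]
Moreover, Proposition~\ref{prop:count}(a) gives $\Delta-|B|\ge s/(2C_0)=10\beta s$. As $s\le m$, we obtain $|B|\le3m-10\beta m$. So Proposition~\ref{prop:count}(b) applies to $(Y,B)$ for every non-empty $Y\subseteq X$.

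\smallskip
\noindent\emph{Step 2. A well-spread subfamily.}
Choose a non-empty $Y\subseteq X$ maximising $|Y|2^{-\rho(Y,B)/2}$. Comparing with $X$, we get
\[
2^{\rho(Y,B)/2+1}\ge|Y|2^{-\rho(Y,B)/2}\ge2^{(\sigma-1)/2-\ell}\,,
\]
and therefore
\begin{equation}\label{eq:Y}
\rho(Y,B)\ge\sigma-2\ell-3\qquad\text{and}\qquad|Y|\ge2^{\sigma-2\ell-2}\,.
\end{equation}
Let $U=U(Y,B)$ and let $P$ be the set of active vertices for $(Y,B)$. For $v\in P$ let $f(v)$ be the number of vertices in conflict with $v$ with respect to the family $\{N(y)\setminus B\colon y\in Y\}$, and put $p(v)=|Y\cap N(v)|/|Y|$. Rigidity gives $f(v)\ge k/2$. Passing from $Y$ to $Y\cap N(v)$ lowers $\rho$ by at least $f(v)/k$, so the choice of $Y$ yields
\begin{equation}\label{eq:spread}
p(v)\le2^{-f(v)/(2k)}<0.9\,.
\end{equation}
Averaging~\eqref{eq:excess} over $Y$ now shows $|P|=O(s)$. Proposition~\ref{prop:rigid} with $z=|P|$ and~\eqref{eq:Y} show $|P|=\Omega(s)$.

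Let $H=\{v\in P\colon f(v)>\ell k\}$. By~\eqref{eq:spread}, a vertex of $Y$ has on average $O(s2^{-\ell/2})$ neighbours in $H$, which is at most $\tau/2$. So the set $Y'$ of vertices in $Y$ with at most $\tau$ neighbours in $H$ has size at least $|Y|/2$. Put $B'=(V\setminus U)\cup H$. The pair $(Y',B'')$ is $\beta m$-tame whenever $B\subseteq B''\subseteq B'$.

We have $|B|\le2m+(2\ell+3)k$ by~\eqref{eq:Y}. If $|B'|>2m+3\ell k$, we could choose such a set $B''$ of size $\lceil2m+3\ell k\rceil$. Proposition~\ref{prop:count}(b) would then give $|Y'|\le2^{\sigma-3\ell+1}$, contrary to~\eqref{eq:Y}. Hence $|B'|\le2m+3\ell k$.

\smallskip
\noindent\emph{Step 3. The matchings.}
If $Q\subseteq N(Y)$ is an $(r-3)$-clique, then any two adjacent vertices of $N(Q)\cap U$ are in conflict. Thus $N(Q)\setminus B'$ has the first two properties of a thin set. For $a,b\in P$ let $\omega(a,b)\Delta^{r-3}$ be the number of such $Q$ for which $Q\cup\{a,b\}$ is an $(r-1)$-clique. Then $\omega(a,b)\le1$, and $\omega(a,b)=0$ unless $a$ and $b$ are in conflict.

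For $b\in P$ and $y\in Y\setminus N(b)$, Proposition~\ref{prop:count}(b) gives $\sum_{a\in P\cap N(y)}\omega(a,b)\ge k/2$. Averaging over $Y$ and using~\eqref{eq:spread}, we obtain
\begin{equation}\label{eq:omega}
\sum_{a\in P}\omega(a,b)p(a)\ge\frac k{20}\qquad\text{for every }b\in P\,.
\end{equation}
Call $a\in P$ \emph{low} if $f(a)\le30k$. Any other $a\in P$ satisfies $p(a)\le2^{-15}$ and $p(a)f(a)\le30k\cdot2^{-15}<k/40$. Summing~\eqref{eq:omega} over $b$ therefore shows that at least $|P|/1200$ vertices are low. If $b$ is low, then the vertices that are not low contribute less than $k/40$ to~\eqref{eq:omega}. So the sum of $\omega(a,b)$ over all low $a$ and $b$ is $\Omega(ks)$.

For each $Q$ there are $O(ks)$ edges between low vertices in $N(Q)$. Consequently, for $\Omega(n^{r-3})$ cliques $Q$ there are $\Omega(ks)$ such edges. They form a graph of maximum degree at most $30k$, which contains a matching of size $\Omega(s)$. As low vertices lie outside $B'$, the pair $(Y',B')$ is a cell.
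\end{proof}

\begin{prop}\label{prop:thin}
For every $(r-3)$-clique $Q$ there are $O(n/s)$ subsets of $N(Q)$, each of size at least $2m-61k$, such that every thin set in $G_Q$ is disjoint from one of them.
\end{prop}

\begin{proof}
We work in $G_Q$, denote complements by a bar, and put $\theta=3\ell k$. If $ab$ is an edge inside a thin set $W$, then $N(a)\cup N(b)$ has at least $2m$ vertices, of which at most $2\theta$ lie in $W$. Hence
\begin{equation}\label{eq:thin}
\big|\overline W\mathbin{\triangle}(N(a)\cup N(b))\big|\le5\theta\,.
\end{equation}
Let $W_1,\dots,W_t$ be a maximal collection of thin sets no two of which contain a common edge, and let $M_1,\dots,M_t$ be their matchings. Let $B_i$ be the set of vertices with more than $11\theta$ neighbours in $W_i$. Every thin set $W$ shares an edge with some $W_i$. Then $|W\mathbin{\triangle}W_i|\le10\theta$ by~\eqref{eq:thin}, and so $W\cap B_i=\emptyset$.

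Write $|B_i|=2m-z$, so that $|\overline{W_i}\setminus B_i|\le z+\theta$. For each edge of $M_i$, at least $2m-60k$ vertices of $\overline{W_i}$ are adjacent to one of its ends. A vertex outside $B_i$ is counted for at most $11\theta$ edges. Averaging over $M_i$ yields
\[
z\le60k+\frac{11\theta(z+\theta)}{c_1s}\,,
\]
and thus $z\le61k$ for large $\sigma$.

It remains to show that no vertex lies in six of the matchings, as this gives $t=O(n/s)$. Suppose that $ab_i\in M_i$ for $i=1,\dots,6$. We write $A\approx A'$ if $|A\mathbin{\triangle}A'|=O(\theta)$. By~\eqref{eq:thin} there is a set $F$ of at most $30\theta$ vertices outside of which $N(a)$, $N(b_i)$, and $W_i$ form a partition for every $i\le6$. Let $T$ be the complement of $F\cup N(a)$. The sets $T\setminus W_j$ with $j\le6$ are independent.

Let $i,j\le6$ be distinct and let $uv\in M_i$ be disjoint from $F$. This edge lies in $T$ and not inside $W_j$, so \emph{exactly one} of its ends, say $u$, is in $W_j$. We claim that
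\[
N(v)\cap T\approx W_j\setminus W_i\,.
\]
Indeed, $N(v)\cap T\subseteq W_j$, and $v$ has at most $\theta$ neighbours in $W_i$. Conversely, all but $O(\theta)$ vertices of $W_j\setminus W_i$ lie in $T$ and, by~\eqref{eq:thin}, in $N(u)\cup N(v)$, and at most $\theta$ of them are adjacent to $u$. In particular, for distinct $i,j,j'\le6$,
\begin{equation}\label{eq:same}
\text{if the same end of $uv$ lies in $W_j$ and in $W_{j'}$, then }W_j\setminus W_i\approx W_{j'}\setminus W_i\,.
\end{equation}

The matchings are much larger than $\theta$. So each edge below can be chosen disjoint from $F$ and from all symmetric differences of size $O(\theta)$ found before. One end of an edge of $M_1$ lies in three of the sets $W_2,\dots,W_6$, and by~\eqref{eq:same} we may assume
\[
W_2\setminus W_1\approx W_3\setminus W_1\approx W_4\setminus W_1\,.
\]
Next take an edge of $M_2$. Its end outside $W_1$ lies in $W_3$ and $W_4$, so $W_3\setminus W_2\approx W_4\setminus W_2$. Finally take an edge of $M_3$. Its end outside $W_1$ lies in $W_2$ and $W_4$. The other end then lies in $W_3\setminus W_2$, and hence in $W_4$ as well. Thus $W_3$ and $W_4$ contain a common edge, which is a contradiction.
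\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:twins} we have to show that $|X_0|=O(2^\sigma n/\eta)$. If $\sigma=O(1)$, we apply Proposition~\ref{prop:avoid} to $X_0$. The resulting set $X'$ has size $O(1)$ by Proposition~\ref{prop:count}(a), and so $|X_0|=O(n/k)$, as required.

Now let $\sigma$ be large. By repeated use of Proposition~\ref{prop:cell}, all but at most $2^\sigma n/s$ vertices of $X_0$ can be partitioned into sets $Y$ belonging to cells $(Y,B)$. By averaging there is an $(r-3)$-clique $Q$ such that the cells for which $N(Q)\setminus B$ is thin contain a proportion of at least $c_1$ of the partitioned vertices. Proposition~\ref{prop:thin} provides $O(n/s)$ sets $B_i$ with $|B_i|\ge2m-61k$ such that each of these cells satisfies $B_i\subseteq B$ for some~$i$.

Fix an index $i$ that occurs, and let $X_i$ be the union of the sets $Y$ over the cells with $B_i\subseteq B$. For each of them we have $|B\setminus B_i|\le(3\ell+61)k\le\beta m$, so every $(B,\beta m)$-light clique is $(B_i,2\beta m)$-light. Hence $(X_i,B_i)$ is $2\beta m$-tame. Since $|B_i|\le2m+3\ell k<3m-6\beta m$ and $\rho(X_i,B_i)\le\sigma+61$, Proposition~\ref{prop:count}(b) gives $|X_i|\le2^{\sigma+62}$. Summing over $i$ yields $|X_0|=O(2^\sigma n/s)=O(2^\sigma n/\eta)$.
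\end{proof}

For the lower bound we attach a new vertex to each transversal of a matching. This is a standard source of maximal triangle-free graphs (see~\cite{BLPS}), and it also underlies the lower bound in~\cite{LSSX}. To reach the right order of magnitude we arrange $\Omega(n/s)$ such matchings around a circle.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We keep the notation~\eqref{eq:par} and choose $\eps_0$ so small that $k<m/2$. The function $L$ is non-increasing in $\alpha$ and $\eps$, and the claimed bound is continuous. So we may assume that both are rational, and that $n$ is chosen so that all class sizes below are integers.

It suffices to construct a triangle-free graph $G'$ on $n'=3m+s$ vertices with $\delta(G')\ge m$ and with $\Omega(2^\sigma n/\eta)$ twin classes, in which non-adjacent vertices have at least $k$ common neighbours. Indeed, join $G'$ completely to a complete $(r-3)$-partite graph with classes of size $\Delta$. The result is $K_r$-free, has $n$ vertices, and has minimum degree at least $n-\Delta$. A non-adjacent pair in $G'$ has at least $k\Delta^{r-3}$ witnesses, and a pair in one of the new classes has at least $\Delta^{r-4}n'm/2\ge k\Delta^{r-3}$.

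For $\sigma<17$ we use the Andr\'asfai graph on $\ZZ/(3j-1)\ZZ$, in which two vertices are adjacent if their difference lies in $\{j,\dots,2j-1\}$. It is $j$-regular, maximal triangle-free, and has no twins. We take the largest $j$ with $(3j-1)k\le n'$ and let $G'$ be a balanced blow-up.

Now let $\sigma\ge17$ and $d=\lfloor\sigma\rfloor-15$. We have $n'\ge4s\ge4(d+3)k$, and consecutive terms of the sequence $4,10,16,\dots$ have ratio at most $5/2$. So there is an odd $p\ge1$ such that $t=3p+1$ satisfies $t(d+3)k\le n'\le\frac52t(d+3)k$. In other words,
\[
n'=t\big(dk+\tfrac32w\big)\qquad\text{for some $w$ with}\qquad2k\le w\le(d+5)k\,.
\]
Indices are taken modulo the even number $t$. Let $J_i=\{i,\dots,i+p\}$. Call $i$ and $j$ \emph{far} if $J_i\cap J_j=\emptyset$, that is, if $j-i\in\{p+1,\dots,2p\}$.

We describe a weighted graph, and $G'$ is its blow-up with the weights as class sizes. For each $i$ there is a set $A_i=\{a_{i,1},\dots,a_{i,d}\}$ of vertices of weight $k$. For odd $i$ there is a set $B_i=\{b_i\}$ of weight $w$. For even $i$ there is a set $B_i=\{b_{i,S}\colon\emptyset\ne S\subsetneq\{1,\dots,d\}\}$ of total weight $2w$, distributed evenly. The edges are as follows.
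\begin{itemize}
\item If $i$ and $j$ are far, then $A_i$ is completely joined to $A_j$, and $B_i$ to $B_j$.
\item For even $i$ and all $h$, the vertex $a_{i,h}$ is adjacent to $a_{i+p,h}$.
\item For odd $i$, the vertex $b_i$ is completely joined to all $A_j$ with $j\in J_i$.
\item For even $i$, the vertex $b_{i,S}$ is completely joined to $A_{i+1},\dots,A_{i+p-1}$. It is also adjacent to $a_{i,h}$ for $h\in S$ and to $a_{i+p,h}$ for $h\notin S$.
\end{itemize}
Write $A=\bigcup A_i$ and $B=\bigcup B_i$.

\smallskip
\noindent\emph{Triangles.} The indices of a triangle in $A$ would have cyclic gaps $p$, $p$, $p+1$. This is impossible, because there are no edges between $A_i$ and $A_{i+p}$ for odd $i$. The neighbours in $A$ of a vertex of $B$ form an independent set, and these sets are disjoint for adjacent vertices of $B$. Finally, no three indices are mutually far. So $G'$ is triangle-free.

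\smallskip
\noindent\emph{Degrees.} The degree is $pdk+tw/2+k$ in $A$. It is $pdk+tw/2$ in $B_i$ for even $i$, and $pdk+tw/2+dk-w$ in $B_i$ for odd $i$. Hence $n'-3\delta(G')\le(d+15)k\le s$, which means $\delta(G')\ge m$.

\smallskip
\noindent\emph{Common neighbours.} We list the non-adjacent pairs. In each case the common neighbours named have weight at least $k$.
\begin{itemize}
\item If $0\le j-i<p$, then $i+2p$ is far from both $i$ and $j$. This settles the pairs in $A_i\times A_j$ and in $B_i\times B_j$.
\item A pair in $A_i\times A_{i+p}$ with $i$ odd is adjacent to $b_i$. For even $i$ and $h\ne h'$, at least a quarter of $B_i$ is adjacent to both $a_{i,h}$ and $a_{i+p,h'}$.
\item For a pair in $B_i\times B_{i+p}$, the vertex with odd index is completely joined to $A_{i+p}$, and the other one has a neighbour there.
\item Let $b\in B_i$ and $a\in A_j$. If $j\in J_i$, then $i$ is even, $j\in\{i,i+p\}$, and $b$ is adjacent to the matching partner of $a$. If $j\notin J_i$, then $j\in J_{i'}$ for some $i'\in\{i+p+1,i+2p\}$. Here $b$ is completely joined to $B_{i'}$, and the neighbours of $a$ in $B_{i'}$ have weight at least $w$.
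\end{itemize}

The vertices $b_{i,S}$ have distinct neighbourhoods. Their number is $t(2^d-2)/2=\Omega(2^\sigma n/\eta)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
We may assume that $G$ is maximal $K_r$-free. Put $\Delta=2n/(2r-3)$. For distinct non-adjacent $u$ and $v$ take an $(r-2)$-clique $K\subseteq N(u)\cap N(v)$. As in~\cite[Proposition~2.1]{OS}, the inclusion $N(K)\subseteq D(u)\cap D(v)$ gives
\[
|N(u)\cap N(v)|\ge r\delta(G)-(r-2)n\ge(r-3)\Delta+r\eps n\,.
\]
By Proposition~\ref{prop:basic}(c), which uses only the minimum degree, $G$ is $(\frac2{2r-3})^{r-3}\eps$-ultra maximal. Now apply Theorem~\ref{thm:main} with $\alpha=\frac{2r-5}{2r-3}$.
\end{proof}

We close with a remark on the range of $\alpha$. In the construction the set $A$ has about $ts$ vertices, where $t\ge4$, and it has to fit into $3m+s$ vertices. For large $\sigma$ the room runs out at $s=m$, that is, at $\alpha=\frac{3r-8}{3r-5}$. We therefore expect the answer to Question~\ref{q:1} to be given by a different formula.

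\end{document}
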